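\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[unicode]{hyperref}

\title{Nash-Williams' Orientation Theorem Has No Measurable Version}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nash-Williams, infinite graph, orientation, edge-connectivity, graphing, factor of iid}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{case}{Case}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\begin{abstract}
Nash-Williams showed in 1960 that every finite $2k$-edge-connected graph has a $k$-arc-connected orientation. For infinite graphs, Thomassen obtained the bound $8k$ in 2016, and Assem, Mahmoud, and Miraftab reached $2k$ in 2026. We prove that no bound at all exists if the orientation has to be measurable. For every even $d\geq 4$ we construct a $1$-ended $d$-edge-connected Cayley graph in which no factor-of-iid orientation is $2$-arc-connected. This determines exactly when a measurable orientation theorem holds, since the case $k=1$ is true even for Borel orientations. The same graphs show that Nash-Williams' cycle decomposition theorem has no measurable version either. The proof combines small cancellation theory with a counting argument for random permutations.
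\end{abstract}

\maketitle

\section{Introduction}

A directed graph is \emph{$k$-arc-connected} if each vertex can be reached from each other vertex along $k$ arc-disjoint directed paths. Paths are always finite. Robbins \cite{Robbins} for $k=1$, and Nash-Williams \cite{NW} for all $k$, proved that a finite graph has such an orientation exactly when it is $2k$-edge-connected. For infinite graphs and $k\geq 2$, the first sufficient edge-connectivity was Thomassen's $8k$ \cite{Thomassen}. Assem \cite{Assem} lowered it to $4k$ for $1$-ended locally finite graphs. Assem, Koloschin, and Pitz \cite{AKP} obtained $2k$ for locally finite graphs with countably many ends, and Assem and Richter \cite{AR} obtained $2k+1$ for all graphs. Nash-Williams' conjecture that $2k$ always suffices was recently confirmed.

\begin{theorem}\label{AMM} (Assem, Mahmoud, and Miraftab \cite{AMM})
Every $2k$-edge-connected graph, finite or infinite, has a $k$-arc-connected orientation.
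\end{theorem}

The proofs for infinite graphs choose a starting point and work outwards through larger and larger finite pieces. In a Cayley graph all vertices look alike, and one may ask for an orientation produced by the same randomized rule at every vertex. This is made precise as follows.

\begin{definition}
Let $G$ be a Cayley graph of a finitely generated group $\Gamma$, with $\Gamma$ acting by left multiplication. Give $[0,1]^\Gamma$ the product measure $\PP$ and the action $(\gamma\omega)(\delta)=\omega(\gamma^{-1}\delta)$. A \emph{factor-of-iid orientation} of $G$ is a measurable map $D$, from an invariant subset of $[0,1]^\Gamma$ of full measure to the orientations of $G$, such that $D(\gamma\omega)=\gamma D(\omega)$ for all $\gamma$ and $\omega$.
\end{definition}

There is no bound on how far from an edge the rule may look. More generally, one can consider a \emph{graphing}, that is, a Borel graph on a standard probability space whose edges are given by finitely many measure-preserving Borel bijections. Factor-of-iid orientations of $G$ correspond to measurable orientations of one particular graphing whose components are copies of $G$. The question that Thomassen answered thus has the following measurable counterpart.

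\begin{question}\label{question}
Given $k$, is there a number $f(k)$ such that every graphing with $f(k)$-edge-connected components has a measurable orientation in which almost every component is $k$-arc-connected?
\end{question}

We know of no earlier treatment of this question. The closest work concerns the degrees of an orientation. Marks's method \cite{Marks} gives regular acyclic Borel graphs in which every Borel orientation has a sink. Kun \cite{Kun} constructed acyclic graphings of even degree with no measurable \emph{balanced} orientation, meaning one with equal in-degree and out-degree at each vertex. These graphs are forests, so they do not bear on Question \ref{question}. On the positive side, Bencs, Hru\v{s}kov\'a, and T\'oth \cite{BHT} found factor-of-iid balanced orientations of all non-amenable quasi-transitive unimodular graphs with even degrees. Bernshteyn, Bowen, and Weilacher \cite{BBW} showed that regular Borel graphs have almost balanced orientations outside a null set. So the degrees alone suggest that a little extra edge-connectivity should be enough.

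We show that the answer to Question \ref{question} is yes for $k=1$ and no for every $k\geq 2$. For each even $d\geq4$ we construct a $1$-ended, $d$-regular, $d$-edge-connected Cayley graph. It has a factor-of-iid orientation that is balanced, and another that is strongly connected. However, \emph{every strongly connected factor-of-iid orientation of it has vertices of out-degree one} (Theorem \ref{main}). The obstruction comes from the requirement that paths be finite, which was also the main difficulty in Theorem \ref{AMM}.

The group has a single relation, a high power of a fixed word, and we call the cycles traced by this relation rings. Section 2 describes the graph. In Section 3 we show that a strongly connected orientation must essentially be built one ring at a time: each ring, in its turn, dictates the directions of all but two of its new edges. A ring is very long and has only two directions, so it cannot suit all the vertices on it. Section 4 makes this precise for factors of iid, using random permutations in the manner of Bowen \cite{Bowen}, Backhausz and Szegedy \cite{BS}, and Backhausz, Gerencs\'er, and Harangi \cite{BGH}. Section 5 treats $k=1$, and Section 6 contains the main theorem and its consequences.

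\section{Small cancellation}

We first collect the two facts we need about group presentations, and then define our graph. Let $\Gamma=\langle s_1,\ldots,s_n\mid \mathcal W\rangle$, where $\mathcal W$ is a set of cyclically reduced words that is closed under cyclic shifts and inverses. The Cayley graph has an edge labelled $s_i$ from $\gamma$ to $\gamma s_i$ for every $\gamma$ and $i$. We regard it as undirected, and use the labels only to read a word along a walk. A walk is \emph{reduced} if its word is reduced, that is, if it never backtracks. A \emph{piece} is a common initial segment of two distinct words of $\mathcal W$.

The first fact is Greendlinger's lemma, in the case of the condition $C'(1/12)$.

\begin{theorem}\label{greendlinger} (\cite[Chapter V, Section 4]{LS})
Suppose that all words of $\mathcal W$ have length $L$ and all pieces have length less than $L/12$. Then every non-empty reduced word that equals $1$ in $\Gamma$ has a subword of length greater than $3L/4$ that is also a subword of a word of $\mathcal W$.
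\end{theorem}

The second is van Kampen's lemma on reduced diagrams.

\begin{theorem}\label{vankampen} (\cite[Chapter V, Sections 1 and 2]{LS})
For every cycle $C$ of the Cayley graph there are a finite connected labelled plane graph $M$ and a label-preserving map from $M$ to the Cayley graph such that:
\begin{itemize}
\item[(1)] the boundary walk of the outer face is mapped to the walk once around $C$,
\item[(2)] the boundary walk of each inner face reads a word of $\mathcal W$, and
\item[(3)] if two inner faces share an edge, then their boundary words, both read starting along that edge in the same direction, are different.
\end{itemize}
\end{theorem}

\begin{notation}
For the rest of the paper fix an even integer $d=2n\geq 4$, and put
\[
m=\binom d2,\qquad q=50\,m\,10^m,\qquad L=qm.
\]
\end{notation}

\begin{lemma}\label{word}
There is a cyclically reduced word $u$ of length $m$ in $s_1^{\pm1},\ldots,s_n^{\pm1}$ such that the letter $s_1^{-1}$ does not occur in $u$, and every reduced word of length two begins exactly one of the $2m$ cyclic shifts of $u$ and $u^{-1}$.
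\end{lemma}

\begin{proof}
Start with the cyclic words $s_i$ for all $i$, and $s_is_j$ and $s_is_j^{-1}$ for all $i<j$. Their total length is $m$. Their pairs of cyclically consecutive letters are
\[
s_is_i,\qquad s_is_j,\qquad s_js_i,\qquad s_is_j^{-1},\qquad s_j^{-1}s_i .
\]
These pairs and their inverses list every reduced word of length two exactly once. If two of our cyclic words contain the same letter $x$, write them as $xA$ and $xB$ and replace them by $xAxB$. This does not change the list of consecutive pairs. Each word contains some $s_i$, and any two letters $s_i,s_j$ occur together in some word. So the process ends with a single word $u$.
\end{proof}

For example, when $d=4$ and the generators are $a$ and $b$, we may take $u=a^2b^2ab^{-1}$.

\begin{definition}\label{graph}
Let $\Gamma=\langle s_1,\ldots,s_n\mid u^q\rangle$, and let $G$ be its Cayley graph. A \emph{ring} is the subgraph of $G$ traced by a closed walk that reads $u^q$. The direction of this walk is the \emph{forward} direction of the ring.
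\end{definition}

Here $\mathcal W$ consists of the cyclic shifts of $u^q$ and $u^{-q}$. By Lemma \ref{word}, pieces have length at most one, so Theorem \ref{greendlinger} applies. It says that every non-trivial reduced closed walk in $G$ follows some ring for more than $3L/4$ consecutive steps.

The forward direction of a ring is well defined, since it is the direction in which the ring reads $s_1$ and never $s_1^{-1}$. The group $\Gamma$ acts transitively on the rings and preserves their forward directions.

\begin{lemma}\label{rings}
The graph $G$ has the following properties.
\begin{itemize}
\item[(1)] It is simple and $d$-regular, its cycles have length greater than $3L/4$, and its rings are cycles of length $L$.
\item[(2)] Every path of length two lies on exactly one ring.
\item[(3)] Let a reduced walk be the concatenation of paths $P_1,\ldots,P_r$, where $r\geq 1$ and each $P_i$ has length between $2$ and $L/2$. If each $P_i$ lies on a ring, and consecutive paths lie on different rings, then the walk is not closed.
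\item[(4)] Two distinct rings through an edge $xy$ have no common vertex other than $x$ and $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Every non-trivial reduced closed walk has length greater than $3L/4$. This gives the first assertions. If the walk tracing a ring repeated a vertex, it would split into two reduced closed walks, one of length at most $L/2$.

(2) The word read along the path begins exactly one word of $\mathcal W$.

(3) If the walk is closed, then it has a subwalk that follows a ring $R$ for more than $3L/4>L/2+2$ steps. For some $i$, this subwalk contains two consecutive edges of $P_i$ and two consecutive edges of $P_{i+1}$. By (2), both paths lie on $R$, a contradiction.

(4) Suppose that $z$ is a third common vertex. On each of the two rings take a path from $x$ to $z$ of length at most $L/2$. If the two paths are equal, then the rings share a path of length two (use $yx$ as well if the common path is a single edge), contrary to (2). Otherwise some cycle consists of a subpath of the one and a subpath of the other. By (1), both subpaths have length greater than $L/4$, contrary to (3).
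\end{proof}

\begin{lemma}\label{connectivity}
The graph $G$ is $d$-edge-connected and $1$-ended.
\end{lemma}

\begin{proof}
By Lemma \ref{rings}(2), each edge $xy$ lies on $d-1$ rings. By Lemma \ref{rings}(4), these rings and the edge itself give $d$ edge-disjoint paths between $x$ and $y$. Every cut separates two adjacent vertices, so $G$ is $d$-edge-connected.

Call a vertex $v$ of a ring $R$ \emph{low} on $R$ if neither of its neighbours on $R$ is closer than $v$ to the vertex $1$. We claim that any two low vertices $v,v'$ of $R$ are adjacent on $R$. If not, let $A$ be a path on $R$ from $v$ to $v'$ of length between $2$ and $L/2$. Let $Q$ and $Q'$ be shortest paths from $1$ to $v$ and to $v'$. Their last edges, when they exist, are not on $R$, because $v$ and $v'$ are low. Hence following $Q$, then $A$, and then $Q'$ backwards gives a reduced closed walk.

This walk has a subwalk $P$ of length greater than $3L/4$ along some ring. If $P$ contains two consecutive edges of $A$, then that ring is $R$, so $P$ is contained in $A$ and is too short. Otherwise all but at most one edge of $P$ lies in one of $Q$ and $Q'$. Then a shortest path follows a ring for more than $L/2$ steps, which is impossible. This proves the claim.

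Now list the vertices as $v_1,v_2,\ldots$ in order of non-decreasing distance from $1$, and let $G_i=G-\{v_1,\ldots,v_i\}$. We show by induction that each $G_i$ is connected, which implies that $G$ is $1$-ended. Let $x$ and $y$ be two neighbours of $v_i$ in $G_i$, and let $R$ be the ring through $xv_iy$. Both $v_i$ and the earliest vertex of $R$ in our list are low on $R$. Since $x$ and $y$ come after $v_i$, the claim shows that the earliest vertex is $v_i$ itself. Thus $R-v_i$ joins $x$ to $y$ in $G_i$. So if $G_{i-1}$ is connected, then $G_i$ is connected.
\end{proof}

\section{Sequence of rings in an oriented graph}

One way to make a graph strongly connected is to take its cycles in turn and direct the new edges of each cycle around it. The lemma of this section says that in $G$ this is essentially the only way, and that rings are the only cycles needed. No measurability is involved yet.

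\begin{definition}\label{process}
Given an orientation of $G$, define edge sets $K_0\subseteq K_1\subseteq\cdots$ as follows. Let $K_0=\emptyset$. A ring is \emph{ready at step $i$} if, for one of its two directions, at most two of its edges outside $K_i$ are oriented against that direction. Let $K_{i+1}$ consist of $K_i$ and all edges of the rings that are ready at step $i$. Put $K=\bigcup_i K_i$.

The \emph{time} $\tau(R)$ of a ring $R$ is the first step at which it is ready, or $\infty$ if there is none. If $\tau(R)$ is finite, let $\sigma(R)$ be a direction that makes $R$ ready at step $\tau(R)$, taking the forward one if both do. The edges of $R$ outside $K_{\tau(R)}$ that are oriented against $\sigma(R)$ are \emph{exceptional for $R$}. A ring of infinite time has no exceptional edges.
\end{definition}

Thus $K_i$ is the set of edges on rings of time less than $i$, and each ring has at most two exceptional edges. Since a ring is finite, it meets $K$ and $K_i$ in the same set when $i$ is large. Hence a ring of infinite time has at least three edges outside $K$ oriented in each of its two directions.

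\begin{lemma}\label{sequence}
In every orientation of $G$, each edge that lies on a directed cycle belongs to $K$.
\end{lemma}

\begin{proof}
Suppose that an edge $e\notin K$ lies on a directed cycle $C$. Let $M$ be the plane graph given by Theorem \ref{vankampen}. Orient each edge of $M$ like its image in $G$, and call it \emph{open} if its image is not in $K$. Since $C$ and the rings are cycles, every face of $M$ is bounded by a cycle that is mapped injectively into $G$. We may assume that the outer cycle is directed counterclockwise.

By Theorem \ref{vankampen}(3), two inner faces with a common edge are mapped to different rings. By Lemma \ref{rings}(4), they have no second common edge. So the graph $M^*$ whose vertices are the inner faces, with one edge for each edge of $M$ between two inner faces, is simple and planar.

Let $U$ be the set of inner faces that are mapped to rings of infinite time. Every inner face with an open edge belongs to $U$. In particular $U\neq\emptyset$, because of $e$. Each face in $U$ has at least three open edges directed clockwise around it. Such an edge is not on the outer cycle. So it lies on a second face of $U$, around which it is directed counterclockwise, and it is counted only once. Therefore the subgraph of $M^*$ induced by $U$ has at least $3|U|$ edges. This is impossible for a simple planar graph.
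\end{proof}

\section{Random permutations}

In this section we show that the rings through one vertex cannot coordinate their behaviour in a factor of iid.

By Lemma \ref{rings}(2), exactly $m$ rings $R_1,\ldots,R_m$ pass through the vertex $1$, one for each pair of edges at $1$. Read forward from $1$, the ring $R_j$ spells $u_j^q$, where $u_j$ is a cyclic shift of $u$. Left multiplication by $u_j$ rotates $R_j$ by $m$ steps. So the subgroup $H_j=\langle u_j\rangle$ of $\Gamma$ is cyclic of order $q$.

\begin{lemma}\label{free}
The subgroup $\Lambda$ generated by $H_1,\ldots,H_m$ is their free product.
\end{lemma}

\begin{proof}
Let $r\geq1$, and let $h_i\in H_{j_i}\setminus\{1\}$ for $1\leq i\leq r$, where $j_i\neq j_{i+1}$. Put $g_0=1$ and $g_i=h_1\cdots h_i$. We must show that $g_r\neq1$.

The vertices $g_{i-1}$ and $g_i$ lie on the ring $g_{i-1}R_{j_i}=g_iR_{j_i}$, where they are joined by a path $P_i$ of length between $m$ and $L/2$. The paths $P_i$ and $P_{i+1}$ lie on the distinct rings $g_iR_{j_i}$ and $g_iR_{j_{i+1}}$, so they share at most one edge. Removing the backtracking from $P_1\cdots P_r$ therefore shortens each $P_i$ by at most one edge at each end. Since $m\geq6$, Lemma \ref{rings}(3) applies to the resulting walk from $1$ to $g_r$.
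\end{proof}

The next lemma provides finite models of $\Lambda$. The point is that a permutation with long cycles has few invariant sets.

\begin{lemma}\label{model}
Let $F\subseteq\Lambda$ be finite. For all large multiples $N$ of $q$, there is an action of $\Lambda$ on a set $X$ of size $N$ such that:
\begin{itemize}
\item[(1)] if $X_j\subseteq X$ is $H_j$-invariant and $|X_j|\geq N/5$ for each $j$, then $|X_1\cap\cdots\cap X_m|\geq 10^{-m}N$, and
\item[(2)] for all but $o(N)$ points $x\in X$, the map $\lambda\mapsto\lambda^{-1}x$ is injective on $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a permutation $\pi$ of $X$ whose cycles all have length $q$. Choose independent uniformly random permutations $\rho_1,\ldots,\rho_m$ of $X$, and let $u_j$ act as $\rho_j\pi\rho_j^{-1}$. By Lemma \ref{free}, this defines an action of $\Lambda$. We show that both properties hold with probability tending to $1$.

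The $H_j$-invariant sets are the sets $\rho_j(Z)$, where $Z$ is a union of cycles of $\pi$. Fix such unions $Z_1,\ldots,Z_m$, each of size at least $N/5$. Put $I_0=X$ and $I_j=I_{j-1}\cap\rho_j(Z_j)$. Given $I_{j-1}$, the size of $I_j$ is hypergeometric with mean at least $|I_{j-1}|/5$. Hoeffding's inequality for sampling without replacement \cite{Hoeffding} shows that $|I_j|<|I_{j-1}|/10$ has conditional probability at most $\exp(-|I_{j-1}|/50)$. Considering the first $j$ for which this happens, we see that $|I_m|<10^{-m}N$ has probability at most
\[
m\exp(-10^{-m}N/50)=m\exp(-mN/q).
\]
There are at most $2^{mN/q}$ choices for $Z_1,\ldots,Z_m$. So (1) fails with probability at most $m(2/\mathrm e)^{mN/q}$, which tends to $0$.

For (2), fix $x\in X$ and a non-trivial element $\lambda=h_r\cdots h_1$ of $\Lambda$, written in normal form with $h_i\in H_{j_i}$. Put $x_0=x$ and $x_i=h_ix_{i-1}$. For $i=1,\ldots,r$, reveal the cycle of $u_{j_i}$ through $x_{i-1}$. Say that step $i$ \emph{succeeds} if this cycle contains no previously seen point other than $x_{i-1}$.

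If all earlier steps succeed, then the cycle at step $i$ has not yet been revealed, because $j_i\neq j_{i-1}$ when $i>1$. Its other $q-1$ points are then chosen uniformly from $N-O(1)$ candidates, of which $O(1)$ have been seen. So all steps succeed with probability $1-O(1/N)$, and in that event $\lambda x\neq x$. Thus the expected number of fixed points of $\lambda$ is $O(1)$. Only finitely many elements $\lambda$ matter for (2), so Markov's inequality completes the proof.
\end{proof}

We transfer property (1) to $[0,1]^\Gamma$ by the usual device of running a local rule on a finite model.

\begin{lemma}\label{intersection}
For $1\leq j\leq m$, let $B_j\subseteq[0,1]^\Gamma$ be an $H_j$-invariant event with $\PP(B_j)\geq1/4$. Then $\PP(B_1\cap\cdots\cap B_m)\geq10^{-m}$.
\end{lemma}

\begin{proof}
Choosing representatives for the right cosets of $\Lambda$ identifies $[0,1]^\Gamma$, as a $\Lambda$-space, with the product $Y^\Lambda$, where $Y=[0,1]^{\Lambda\backslash\Gamma}$. Let $0<\eta<1/20$. Approximate $B_j$ to within $\eta/q$ by an event that depends on finitely many coordinates, and let $B_j'$ be the intersection of the $q$ translates of that event under $H_j$. Then $B'_j$ is $H_j$-invariant and $\PP(B_j\triangle B_j')<\eta$, so $\PP(B_j')>1/5$. All the events $B'_j$ depend only on the coordinates in some finite set $F\subseteq\Lambda$.

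Take the actions given by Lemma \ref{model}. Give the points $x\in X$ independent random labels $\xi(x)\in Y$, and define $\omega_x\in Y^\Lambda$ by $\omega_x(\lambda)=\xi(\lambda^{-1}x)$. Then $\omega_{\lambda x}=\lambda\omega_x$, so the set
\[
X_j=\{x\in X:\omega_x\in B_j'\}
\]
is $H_j$-invariant.

For all but $o(N)$ points $x$, the restriction of $\omega_x$ to $F$ has the product distribution. Also, for each $x$ there are at most $|F|^2$ points $y$ such that the restrictions of $\omega_x$ and $\omega_y$ use a common label. By Chebyshev's inequality, $|X_j|/N$ tends to $\PP(B'_j)$ and $|\bigcap_jX_j|/N$ tends to $\PP(\bigcap_jB'_j)$, in probability as $N\to\infty$. Lemma \ref{model}(1) now gives $\PP(\bigcap_jB'_j)\geq10^{-m}$. Hence $\PP(\bigcap_jB_j)\geq10^{-m}-m\eta$, and we let $\eta$ tend to $0$.
\end{proof}

\section{Strongly connected orientations}

Before the main theorem we settle the case $k=1$ of Question \ref{question}, where $f(1)=2$. The argument is the familiar proof of Robbins' theorem, carried out on many disjoint cycles at once. It uses the fact, due to Kechris, Solecki, and Todorcevic \cite{KST}, that every locally finite Borel graph has a proper Borel colouring with countably many colours.

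\begin{theorem}\label{robbins}
A locally finite Borel graph without bridges has a Borel orientation in which every component is strongly connected.
\end{theorem}

\begin{proof}
For each $\ell$, the cycles of length $\ell$ are the vertices of a locally finite Borel graph in which two cycles are adjacent if they meet. Colouring these graphs, we partition the set of all cycles into Borel families $\mathcal C_0,\mathcal C_1,\ldots$, each consisting of pairwise disjoint cycles. Use a Borel linear order of the vertices to choose a direction for each cycle. At step $i$, orient the still unoriented edges of each $C\in\mathcal C_i$ in the direction chosen for $C$. Every edge lies on a cycle, so this defines a Borel orientation.

After each step, every oriented edge lies on a directed cycle. Indeed, by induction the two ends of a previously oriented edge of $C$ can already reach each other by directed paths. So the newly oriented edges of $C$ lie on a closed directed walk. In the end any two adjacent vertices can reach each other, as required.
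\end{proof}

This procedure has no control over the out-degrees. We show next that in $G$ no other procedure can keep them all above one.

\section{New orientation result}

We can now combine Lemmas \ref{sequence} and \ref{intersection}.

\begin{theorem}\label{main}
Let $d\geq4$ be even, and let $G$ be the $1$-ended $d$-edge-connected Cayley graph of Definition \ref{graph}. In every factor-of-iid orientation of $G$, with probability at least $1/L$ the vertex $1$ has out-degree at most one or is incident with an arc that lies on no directed cycle. In particular, every factor-of-iid orientation of $G$ almost surely fails to be $2$-arc-connected.
\end{theorem}

\begin{proof}
Apply Definition \ref{process} to the random orientation. The sets $K_i$, the times, the directions, and the exceptional edges depend measurably and equivariantly on the labels. Since $\Gamma$ is transitive on rings and preserves forward directions, the pair $(\tau(R),\sigma(R))$ has the same distribution for every ring $R$. We write $(\tau,\sigma)$ for a pair with this distribution.

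\begin{case}
$\PP(\tau=\infty)\geq1/2$.
\end{case}

A ring of infinite time has at least six edges outside $K$. So the expected number of vertices of $R_1$ that are incident with an edge outside $K$ is at least $3$. By vertex-transitivity, the vertex $1$ is incident with such an edge with probability at least $3/L$. By Lemma \ref{sequence}, that edge lies on no directed cycle.

\begin{case}
$\PP(\tau=\infty)<1/2$.
\end{case}

Let $t$ be the least integer with $\PP(\tau\leq t)\geq1/2$. Then, for one of the two directions $\sigma_0$,
\[
\PP(\tau\geq t)\geq\tfrac12\qquad\text{and}\qquad \PP(\tau\leq t\text{ and }\sigma=\sigma_0)\geq\tfrac14 .
\]
Let $e_0$ be the edge joining $1$ to $s_1$ if $\sigma_0$ is forward, and the edge joining $1$ to $s_1^{-1}$ otherwise. The letter $s_1^{-1}$ does not occur in $u$. Hence every ring through $e_0$, traversed in the direction $\sigma_0$, leaves the vertex $1$ along $e_0$. For $1\leq j\leq m$ define the event
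\[
B_j=\begin{cases}
\{\tau(R_j)\leq t\text{ and }\sigma(R_j)=\sigma_0\}&\text{if $R_j$ contains $e_0$},\\
\{\tau(R_j)\geq t\}&\text{otherwise}.
\end{cases}
\]
The group $H_j$ maps $R_j$ to itself and preserves its direction, so $B_j$ is $H_j$-invariant. By Lemma \ref{intersection}, the event $B=\bigcap_jB_j$ has probability at least $10^{-m}$.

Suppose that $B$ occurs. Let $e\neq e_0$ be an edge at $1$, and let $R_e$ be the ring through $e$ and $e_0$. Every other ring through $e$ is one of the rings $R_j$ that avoid $e_0$, so its time is at least $t\geq\tau(R_e)$. Therefore $e\notin K_{\tau(R_e)}$. It follows that $e$ is either exceptional for $R_e$ or oriented in the direction $\sigma_0$ of $R_e$, that is, towards the vertex $1$.

The rotations of $R_e$ by multiples of $m$ steps come from elements of $\Gamma$, and they move $e$ to $q$ distinct edges. These edges are equally likely to be exceptional for $R_e$, and at most two of them are. So the unconditional probability that $e$ is exceptional for $R_e$ is at most $2/q$. Consequently, all $d-1$ edges at $1$ other than $e_0$ point towards $1$ with probability at least
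\[
10^{-m}-\frac{2(d-1)}q\;\geq\;\frac{10^{-m}}2\;\geq\;\frac1L .
\]
This completes Case 2 and proves the first assertion.

In a $2$-arc-connected orientation, every vertex has out-degree at least two and every arc lies on a directed cycle. So our orientation is $2$-arc-connected with probability less than $1$. This event is $\Gamma$-invariant and the action on $[0,1]^\Gamma$ is ergodic, so the probability is $0$.
\end{proof}

The bound $1/L$ is the same for all factors of iid, so one cannot even satisfy the two requirements at all but an arbitrarily small proportion of the vertices.

\begin{corollary}\label{graphing}
The answer to Question \ref{question} is yes for $k=1$ and no for every $k\geq2$, even for graphings whose components are $1$-ended and have even degrees.
\end{corollary}

\begin{proof}
Theorem \ref{robbins} gives the case $k=1$. For $k\geq 2$, consider the graphing whose vertices are the injective labellings $\omega\in[0,1]^\Gamma$, with $\omega$ joined to $s_i^{\pm1}\omega$ for each $i$. The map $\gamma\mapsto\gamma^{-1}\omega$ is an isomorphism from $G$ to the component of $\omega$. Pulling back a measurable orientation along these maps gives a factor-of-iid orientation of $G$. By Theorem \ref{main}, almost no component is $2$-arc-connected, and $d$ may be taken as large as we like.
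\end{proof}

A second theorem of Nash-Williams \cite{NWcycles} says that the edges of a graph can be partitioned into cycles if and only if the graph has no finite cut of odd size. This too fails for factors of iid.

\begin{corollary}
The graph $G$ has no finite cut of odd size, but no partition of its edges into cycles is a factor of iid.
\end{corollary}

\begin{proof}
Since $G$ is $1$-ended, every finite cut has a finite side, and since $d$ is even, the cut has even size. Given a factor-of-iid partition into cycles, direct each cycle from its vertex of largest label towards the neighbour on the cycle with the larger label. Then every arc lies on a directed cycle and every vertex has out-degree $d/2\geq2$, contrary to Theorem \ref{main}.
\end{proof}

Finite cuts play no part in the failure. Directing each edge from $\gamma$ to $\gamma s_i$ gives an invariant balanced orientation of $G$, which has at least $d/2$ arcs in each direction across every finite cut. Also, Theorem \ref{robbins} gives a strongly connected factor-of-iid orientation of $G$, and Theorem \ref{AMM} gives a $(d/2)$-arc-connected orientation once measurability is dropped.

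Our proof uses the independence of the labels in Lemma \ref{intersection}. It leaves open whether every Cayley graph of sufficiently large edge-connectivity has a random $2$-arc-connected orientation whose distribution is merely invariant under the group.

\end{document}
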